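\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\rl}{{\mathbb{R}}}
\newcommand{\cx}{{\mathbb{C}}}
\newcommand{\B}{{\mathbb{B}}}
\newcommand{\e}{\varepsilon}
\newcommand{\Lv}{\mathcal{L}}
\newcommand{\n}{\mathbf{n}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\begin{document}
\title{Local polynomial convexity of subanalytic isotropic sets in $\mathbb C^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed subanalytic isotropic subset of $\cx^n$ is locally polynomially convex at
every point, whatever its singularities are, and that continuous functions on it are locally uniform
limits of holomorphic polynomials. The same holds for its images under smooth symplectomorphisms,
and the standard symplectic form can be replaced by any smooth positive $(1,1)$-form.
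\end{abstract}

\maketitle

MSC: 32E20, 32E30, 32B20, 53D12.

\bigskip

Key words: polynomial convexity, Lagrangian singularity, Whitney umbrella, subanalytic set,
Lipschitz stratification, plurisubharmonic function.

\section{Introduction}\label{s:intro}

A smooth Lagrangian submanifold of $\cx^n$ is totally real, and so its small compact pieces are
polynomially convex. Lagrangian sets that occur in symplectic geometry usually have singularities,
and near a singular point total reality of the regular part no longer prevents the appearance of a
hull. The best studied example is the unfolded Whitney umbrella of A.~Givental \cite{G},
$$
\Sigma=\left\{\left(ts+it^2,\ \tfrac23t^3+is\right):\ t,s\in\rl\right\}\subset\cx^2 .
$$
R.~Shafikov and A.~Sukhov \cite{SS1} proved that $\phi(\Sigma)$ is locally polynomially convex at
the singular point if $\phi$ is the identity or a generic real analytic symplectomorphism. They
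treated generic smooth $\phi$ in \cite{SS2}, and O.~Mitrea and R.~Shafikov \cite{MS} removed the
genericity assumption. In this paper we show that the conclusion holds for all subanalytic isotropic
singularities, isolated or not, in every dimension.

Throughout, smooth means $C^\infty$. We call a compact set $X\subset\rl^m$ {\it tame} if
$X=\Phi(X_0)$, where $X_0$ is a compact subanalytic subset of some $\rl^k$ and $\Phi$ is a smooth
embedding of a neighbourhood of $X_0$ into $\rl^m$. A set $X$ is {\it locally tame} if each of its
points has a tame compact neighbourhood in $X$. Real analytic sets, closed semialgebraic or
subanalytic sets, and their images under smooth diffeomorphisms are locally tame. The {\it regular
part} of $X$ consists of the points near which $X$ is a smooth submanifold, of any dimension. We say
that $X$ is {\it isotropic} for a $2$-form $\omega$ if the pull-back of $\omega$ to the regular part
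vanishes. For a compact set $K\subset\cx^n$, let $\widehat K$ be its polynomially convex hull and
$\mathcal P(K)$ the closure of the holomorphic polynomials in $\mathcal C(K)$. We write $\B(p,\e)$
for the open ball with centre $p$ and radius $\e$.

\begin{theorem}\label{t:main}
Let $X\subset\cx^n$ be a locally tame set which is isotropic for a smooth positive $(1,1)$-form
$\omega$ defined near $X$. Then for each $p\in X$ there is $\e>0$ such that every compact set
$K\subset X\cap\overline{\B(p,\e)}$ is polynomially convex and satisfies
$\mathcal P(K)=\mathcal C(K)$.
\end{theorem}

The form $\omega$ need not be closed or real analytic. The basic case is the standard form
$\omega_{st}=\sum dx_j\wedge dy_j$. We deduce Theorem~\ref{t:main} from a statement in which $K$ is
allowed to be large.

\begin{theorem}\label{t:gap}
Let $X\subset\cx^n$ be a tame compact set which is isotropic for a smooth positive $(1,1)$-form
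$\omega$ defined near $X$. Then $X$ has a neighbourhood $\Omega$ with the following property: if
$K\subset X$ is compact and $\widehat K\subset\Omega$, then $\widehat K=K$ and
$\mathcal P(K)=\mathcal C(K)$.
\end{theorem}

Here are two applications. In the first one nothing is assumed about the rank of the map.

\begin{cor}\label{c:maps}
Let $\iota$ be a real analytic map from a neighbourhood of $0\in\rl^k$ to $\cx^n$ with
$\iota^*\omega_{st}=0$, and let $\phi$ be a smooth symplectomorphism defined near $\iota(0)$. Then
for all small $\e>0$ the set $K=\phi\circ\iota\,(\overline{\B(0,\e)})$ is polynomially convex and
$\mathcal P(K)=\mathcal C(K)$.
\end{cor}

For the parametrization of $\Sigma$ this gives the theorems of \cite{SS1} and \cite{MS}. The
corollary also applies to the open Whitney umbrellas of all dimensions (see \cite{I}), whose singular
points are in general not isolated, and to all their real analytic isotropic degenerations.

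\begin{cor}\label{c:cones}
Let $X\subset\cx^n$ be a closed subanalytic set which is isotropic for $\omega_{st}$ and invariant
under the maps $z\mapsto(t^{a_1}z_1,\dots,t^{a_n}z_n)$, $t>0$, for some $a_1,\dots,a_n>0$. Then every
compact $K\subset X$ is polynomially convex and $\mathcal P(K)=\mathcal C(K)$. In particular, this
holds for every finite union of Lagrangian subspaces of $\cx^n$.
\end{cor}

The proofs in \cite{SS1,MS} place the umbrella in a pseudoconvex hypersurface and determine the phase
portrait of the characteristic foliation. This uses the equations of $\Sigma$ and is specific to
surfaces. We use no normal forms. Instead we construct a function $u$ near $X$ which is strictly
plurisubharmonic off $X$ and whose gradient is tangent to the strata of $X$. For a holomorphic disc
attached to a Lagrangian manifold, this tangency means that $u$ satisfies the Neumann boundary
condition on the disc, which is incompatible with the Hopf lemma. The proof of Theorem~\ref{t:gap}
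extends this observation to singular sets and to hulls without analytic structure. It has two parts.

In Section~\ref{s:geom} we fix a stratification and state the properties of $u$ as
Proposition~\ref{p:adapted}. In Section~\ref{s:contact} we prove a Hopf lemma for hulls by
descending induction on the strata, and derive the main results. Sections
\ref{s:general}--\ref{s:correction} contain the construction of $u$, which belongs entirely to real
geometry. Its idea is that $\nabla u$ should expand each detail of $X$ of size $t$ at the rate
$\log(1/t)$. Resolution of singularities shows that this is compatible with tangency up to bounded
errors, and the logarithm absorbs such errors.

Neither hypothesis of Theorem~\ref{t:main} can be omitted. By a theorem of B.~Weinstock \cite{W}, the
union of the totally real planes $\rl^2$ and $(A+iI)\rl^2$ is not locally polynomially convex at the
origin if the real matrix $A$ has eigenvalues $\pm2i$. Thus isotropy cannot be weakened to total
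reality of the strata. Next, let $\Gamma\subset\cx$ be the union of the real axis and the graph of
$y=e^{-1/x^2}\sin(1/x)$. Then $\Gamma\times\rl^{n-1}$ is a union of two smooth Lagrangian manifolds,
and it bounds holomorphic discs in every neighbourhood of the origin. Thus some tameness is needed.

Besides the umbrella in $\cx^2$, local polynomial convexity was known at transverse double points of
Lagrangian manifolds \cite{SS2}. Unions of two maximal totally real subspaces were studied in
\cite{W}. For three or more subspaces there are various sufficient conditions, mostly in $\cx^2$; see
the recent paper of H.~Alagandala and S.~Gorai \cite{AG} and its references. It is proved there that
a finite union of pairwise transverse maximal totally real subspaces admits Carleman approximation by
entire functions if it is locally polynomially convex. By Corollary~\ref{c:cones} this hypothesis
always holds for Lagrangian subspaces. For smooth compact totally real manifolds, isotropy for a
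K\"ahler form on $\cx^n$ is equivalent to rational convexity, by the theorem of J.~Duval and
N.~Sibony \cite{DS}.

Several ideas in the proof come from earlier work. Our Hopf lemma plays the role of Duval's principle
\cite{D}, used in \cite{SS1,MS}, that a hull cannot touch a characteristic leaf from one side only.
The profile of our barrier is modelled on the strictly pseudoconvex handles of Y.~Eliashberg
\cite{E}; see also \cite{FK,CE}. The condition that the gradient be tangent to an isotropic
submanifold is familiar from the same theory. The chains of nearest points in
Section~\ref{s:correction} go back to T.~Mostowski \cite{Mo}.

\section{Geometry of tame sets}\label{s:geom}

Let $X=\Phi(X_0)\subset\rl^m$, $X_0\subset\rl^k$, be a tame compact set. After a dilation we assume
that its diameter is less than $1$. The letters $C$ and $c$ denote positive constants which may
change from line to line and do not depend on the variable points. We write $D^2F$ for the real
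Hessian of $F$. Inequalities between symmetric matrices are understood in the sense of quadratic
forms, and in them $C$ stands for $C$ times the identity.

\subsection{Lipschitz stratification.}
Consider a filtration by closed sets
$$
\varnothing=X^{-1}\subset X^0\subset\dots\subset X^k=X
$$
in which every {\it stratum} $S^j=X^j\setminus X^{j-1}$ is empty or a smooth submanifold of
dimension~$j$. For $z\in S^j$ let $T_z=T_zS^j$, let $P_z$ be the orthogonal projection onto $T_z$,
and put $Q_z=I-P_z$. A vector field $W$ on a subset of $X$ is {\it stratified} if $W(z)\in T_z$ for
all $z$. For $z\in\rl^m$ set
$$
d_j(z)=\min\{1,\dist(z,X^j)\},
$$
so that $d_j=1$ if $X^j$ is empty.

A.~Parusi\'nski \cite{P2} proved that a compact subanalytic set has a filtration by subanalytic sets
which is a Lipschitz stratification in the sense of Mostowski. By \cite[Prop.~1.5]{P1} such a
filtration has the following property: if $X^{j-1}\subset E\subset X^j$, then a stratified field on
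$E$ which is bounded by $L$ and is $L$-Lipschitz extends to a stratified $CL$-Lipschitz field
on~$X^j$.

We fix such a filtration of $X_0$ and carry it to $X$ by $\Phi$. We shall use only the following
consequence.

\smallskip
\noindent{\bf (L)} {\it If $z\in S^j$ and $\tau\in T_z$, then there is a stratified field $W$ on $X$
with $W(z)=\tau$ whose Lipschitz constant is at most $C|\tau|/d_{j-1}(z)$.}
\smallskip

On $X_0$ one obtains $W$ by taking the field equal to $0$ on the $(j-1)$-skeleton and to $\tau$ at
$z$, and extending it successively to the higher skeleta. The property passes to $X$ because on $X_0$
the map $\Phi$ is bi-Lipschitz, and $D\Phi$ is Lipschitz and injective.

Since $Q_{z'}\tau=Q_{z'}(W(z)-W(z'))$, property (L) gives
\begin{equation}\label{e:verdier}
\|Q_{z'}P_z\|\le C\,\frac{|z-z'|}{d_{j-1}(z)},\qquad z\in S^j,\ z'\in X.
\end{equation}
When $T_z$ and $T_{z'}$ have the same dimension, $\|Q_{z'}P_z\|=\|Q_z-Q_{z'}\|$. Therefore
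\begin{equation}\label{e:angle}
\|Q_z-Q_{z'}\|\le C\,\frac{|z-z'|}{d_{j-1}(z)},\qquad z,z'\in S^j.
\end{equation}

\begin{lemma}\label{l:iso}
If a locally tame set $Y$ is isotropic for a smooth $2$-form $\omega$, then $\omega$ vanishes on
every smooth submanifold $N\subset Y$.
\end{lemma}

\begin{proof}
We work in the relative interior of a tame compact neighbourhood $X\subset Y$. Every nonempty
relatively open subset of $X$ contains a smaller one which lies in a single stratum: take its
intersection with the stratum of largest dimension that meets it. Hence for continuous stratified
fields $W,W'$ we have $\omega(W,W')=0$ on a dense set, and so everywhere. By (L), $\omega$ vanishes
on each $T_z$. For the same reason as above, near each point of a dense subset of $N$ the manifold
$N$ lies in a single stratum. The lemma follows by continuity.
\end{proof}

\subsection{Adapted functions.}
We call a function $F\in C^1(\rl^m)$ {\it adapted} if it is smooth off $X$ and $\nabla F(z)\in T_z$
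for all $z\in X$. Let $\mathcal E$ be the space of $C^1$ functions on $\rl^m$ which have Lipschitz
gradient and are smooth off $X$. Their Hessians are bounded on $\rl^m\setminus X$.

Near a point $p$ of a stratum $S$ we use the following notation. Let $\pi$ be the nearest point
projection onto $S$, and let
$$
r=|z-\pi(z)|,\qquad \n=\nabla r=\frac{z-\pi(z)}{r},\qquad f(r)=\frac{r^2}{2}\log\frac1r .
$$
The function $f(r)$, extended by zero to $S$, is $C^1$ and its gradient vanishes on $S$. Denote by
$\Pi=Q_{\pi(z)}-\n\otimes\n$ the orthogonal projection onto $(T_{\pi(z)}\oplus\rl\n)^\perp$. From
$D^2(r^2/2)=Q_{\pi(z)}+O(r)$ we get, off $S$,
\begin{equation}\label{e:hess-r}
rD^2r=\Pi+O(r),\qquad D^2\big(f(r)\big)=\log\frac1r\cdot Q_{\pi(z)}+O(1).
\end{equation}

\begin{prop}\label{p:adapted}
There is an adapted function $u$ with the following property. Let $p$ be a point of a stratum $S$,
and let $b$ be a smooth function on a neighbourhood of $p$ in $S$. Then there is an adapted function
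$U_b$ such that $U_b-u\in\mathcal E$ and, near $p$,
\begin{equation}\label{e:form}
U_b=b\circ\pi+f(r)+R,
\end{equation}
where $R=O(r^2)$, $\nabla R=O(r)$, and $D^2R\ge-C$ off $X$.
\end{prop}

The estimate for $D^2R$ is one-sided, since the Hessian is large near the higher strata. The proof
occupies Sections \ref{s:general}--\ref{s:correction} and does not depend on
Section~\ref{s:contact}.

\section{Contact points and polynomial convexity}\label{s:contact}

In this section we assume Proposition~\ref{p:adapted} and prove the results stated in the
introduction.

Let $X$ and $\omega$ be as in Theorem~\ref{t:gap}, and let $J$ be the complex structure of $\cx^n$.
By Nash's theorem \cite{N}, a neighbourhood of $X$ with the Riemannian metric $\omega(\cdot,J\cdot)$
has a smooth isometric embedding into some $\rl^m$, and we may take $m\ge2n+2$. We identify this
neighbourhood with its image $M$. Then $X$ is a tame subset of $\rl^m$, and after multiplying
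$\omega$ by a constant its diameter is less than $1$. Distances, gradients and Hessians now refer to
$\rl^m$. The operator $J$ is orthogonal on each $T_zM$, and by Lemma~\ref{l:iso},
\begin{equation}\label{e:iso}
JT_z\perp T_z,\qquad z\in X.
\end{equation}

Let $F$ be smooth near $z\in M$ and let $v\in T_zM$. The Levi form $\Lv F(v)$ is the Laplacian at
$\zeta=0$ of the restriction of $F$ to the complex line $\zeta\mapsto z+\zeta v$ of $\cx^n$. By the
chain rule,
\begin{equation}\label{e:levi}
\Lv F(v)=D^2F(v,v)+D^2F(Jv,Jv)+O(|\nabla F|\,|v|^2).
\end{equation}
If $p\in X$ and $v\in T_pM$, then \eqref{e:iso} implies $|P_pv|^2+|P_pJv|^2\le|v|^2$, that is,
$|Q_pv|^2+|Q_pJv|^2\ge|v|^2$. Together with \eqref{e:hess-r} and \eqref{e:form} this gives
\begin{equation}\label{e:psh}
\Lv U_b(v)\ge\Big(\frac12\log\frac1r-C\Big)|v|^2\quad\text{on } M\setminus X \text{ near } p.
\end{equation}
The same estimate holds for $u$, because $u-U_0\in\mathcal E$. Hence there is a neighbourhood
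$\Omega$ of $X$ in $M$ such that $u$ is strictly plurisubharmonic on $\Omega\setminus X$.

Fix a compact set $K\subset X$ with $\widehat K\subset\Omega$, and put
$$
Z=\overline{\widehat K\setminus X}.
$$
Our aim is to show that $Z$ is empty.

\subsection{Maxima on $Z$.}
Maxima outside $X$ are governed by the local maximum principle of H.~Rossi \cite{R}: if
$z\in\widehat K\setminus K$ and $B\subset\cx^n$ is a small ball centred at $z$, then
$|g(z)|\le\max_{\widehat K\cap\partial B}|g|$ for every entire function $g$. We use it in the
following standard form.

\begin{lemma}\label{l:rossi}
Let $\Psi$ be smooth near $z\in Z\setminus X$, and suppose that $\Psi|_Z$ has a local maximum at $z$.
Then there is a nonzero $v\in T_zM$ with $d\Psi(v)=d\Psi(Jv)=0$ and $\Lv\Psi(v)\le0$.
\end{lemma}

\begin{proof}
Otherwise $e^{A\Psi}$ is strictly plurisubharmonic near $z$ for large $A$. The sets $Z$ and
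$\widehat K$ coincide near $z$. So the Taylor expansion of $e^{A\Psi}$ gives a holomorphic quadratic
polynomial $g$ with $g(z)=0$ and $\operatorname{Re}g(w)\le-c|w-z|^2$ for $w\in\widehat K$ near $z$.
The function $e^g$ contradicts Rossi's principle.
\end{proof}

Let $p\in Z\cap X$, and let $r$ be the distance to the stratum of $p$. We call $p$ a {\it contact
point} if there are $\tau\in T_p$, possibly zero, and a constant $C$ such that
\begin{equation}\label{e:contact}
\langle\tau,z-p\rangle+f(r(z))\le C|z-p|^2\quad\text{for all } z\in Z \text{ near } p.
\end{equation}

\begin{lemma}\label{l:contact}
Let $p\in Z\cap X$, and let $\Psi$ be a $C^1$ function near $p$ in $\rl^m$ which is smooth off $X$.
Suppose that $\nabla\Psi(p)\in T_p$, that $D^2(\Psi-u)\ge-C$ off $X$, and that $\Psi|_Z$ has a local
maximum at $p$. Then $p$ is a contact point.
\end{lemma}

\begin{proof}
Write $U_0=f(r)+R$ as in \eqref{e:form}. The function
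$$
F=\Psi-f(r)=(\Psi-u)+(u-U_0)+R
$$
is $C^1$ and satisfies $D^2F\ge-C$ off $X$. Therefore
$$
F(z)\ge F(z')+\langle\nabla F(z'),z-z'\rangle-C|z-z'|^2
$$
whenever $z,z'$ are near $p$ and the segment $[z',z]$ misses $X$. Such pairs are dense, since $M$ has
codimension at least $2$. By continuity the inequality holds for all pairs near $p$. Taking $z'=p$
and $z\in Z$ we obtain \eqref{e:contact} with $\tau=\nabla\Psi(p)$.
\end{proof}

\subsection{A substitute for the distance function.}
Fix a point $p$ of a stratum $S$ and put $\eta=1/\log(1/r)$. The gradient of $r$ need not be tangent
to the higher strata. The next lemma corrects this while keeping control of the Levi form.

\begin{lemma}\label{l:s}
On a small closed ball in $\rl^m$ centred at $p$ there is a continuous function $s$ which vanishes on
$S$, is $C^1$ off $S$, is smooth off $X$, and has the following properties:
\begin{itemize}
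\item[(i)] $s=r+O(\eta r)$ and $\nabla s=\n+O(\eta)$ off $S$, and $D^2s\ge-C/r$ off $X$;
\item[(ii)] $\nabla s(z)\in T_z$ for $z\in X\setminus S$;
\item[(iii)] $\Lv s(v)\ge-C|v|^2$ on $M\setminus X$;
\item[(iv)] for every $L$ there are $c_0,\delta>0$ such that $\Lv s(v)\ge c_0|v|^2/r$ whenever
$z\in M\setminus X$, $r(z)<\delta$, $v\in T_zM$, and both $v$ and $Jv$ are orthogonal to a vector
$\xi\in\rl^m$ with $|\xi|\le L$ and $\langle\xi,\n(z)\rangle\ge1/2$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $f$ is increasing near $0$, and
$$
f'(r)=r\Big(\log\frac1r-\frac12\Big),\qquad f''(r)=\log\frac1r-\frac32 .
$$
Since $U_0=f(r)+R$ with $R=O(r^2)$, the equation $f(\tilde r)=U_0$ defines near $p$, off $S$, a
function $\tilde r=r+O(\eta r)$. We have $f'(\tilde r)=f'(r)+O(r)$ and $f''(\tilde r)=f''(r)+O(1)$.
Differentiating once gives $f'(\tilde r)\nabla\tilde r=f'(r)\n+\nabla R$, so that
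$\nabla\tilde r=\n+O(\eta)$. Differentiating again, off $X$, gives
$$
f'(\tilde r)D^2\tilde r=f'(r)D^2r+f''(r)\,\n\otimes\n
-f''(\tilde r)\,\nabla\tilde r\otimes\nabla\tilde r+D^2R\ \ge\ f'(\tilde r)D^2r-C .
$$
Thus $D^2\tilde r\ge D^2r-C\eta/r$. Moreover, $\nabla\tilde r(z)\in T_z$ on $X\setminus S$, because
$U_0$ is adapted.

Let $\beta(z)\in[0,1]$ be the length of the orthogonal projection of $\n(z)$ onto $JT_{\pi(z)}$. We
claim that
\begin{equation}\label{e:beta}
\beta=O(\eta)\quad\text{on } X\setminus S.
\end{equation}
Indeed, let $z\in X\setminus S$ and let $\tau\in T_{\pi(z)}$ be a unit vector. By \eqref{e:verdier}
we have $P_z\tau=\tau+O(r)$. By \eqref{e:iso},
$$
0=\langle JP_z\tau,\nabla\tilde r(z)\rangle=\langle J\tau,\n\rangle+O(\eta),
$$
and \eqref{e:beta} follows.

Choose a smooth function $\chi:\rl\to[0,1]$ equal to $1$ on $[0,1/16]$ and to $0$ on $[1/4,\infty)$,
and define
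$$
s=r+\chi(\beta^2)(\tilde r-r).
$$
The function $\beta^2$ is smooth off $S$, and its derivatives of order $l$ are $O(r^{-l})$. Hence
$$
s=r+O(\eta r),\qquad \nabla s=\n+O(\eta),\qquad D^2s\ge D^2r-C\eta/r ,
$$
which proves (i). By \eqref{e:beta}, if the ball is small, then $s=\tilde r$ near every point of
$X\setminus S$. This proves (ii).

For $z\in M\setminus X$ and $v\in T_zM$ put $\Lambda(v)=|\Pi v|^2+|\Pi Jv|^2$. By \eqref{e:hess-r}
and \eqref{e:levi},
\begin{equation}\label{e:Ls}
r\Lv s(v)\ge\Lambda(v)-C\eta|v|^2 .
\end{equation}
We determine when $\Lambda$ can be small. Suppose that $r(z_\nu)\to0$ and $\Lambda(v_\nu)\to0$ for
some unit vectors $v_\nu\in T_{z_\nu}M$. Pass to a subsequence along which $z_\nu\to a\in S$,
$\n(z_\nu)\to\n_*$ and $v_\nu\to v_*$. The complex line $\ell$ spanned by $v_*$ and $Jv_*$ lies in
$T_a\oplus\rl\n_*$, so it contains a unit vector $\tau\in T_a$. The vector $J\tau\in\ell$ is
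orthogonal to $T_a$, and therefore $J\tau=\pm\n_*$. We conclude that
\begin{equation}\label{e:limit}
\n_*\in JT_a\quad\text{and}\quad\n_*\in\ell .
\end{equation}

The first inclusion means that $\beta(z_\nu)\to1$. Hence $\Lambda(v)\ge c|v|^2$ at the points near
$p$ where $\beta\le1/2$, and there $\Lv s\ge0$ by \eqref{e:Ls} if the ball is small. On the open set
$\{\beta>1/2\}$ we have $s=r$, and $\Lv r(v)\ge-C|v|^2$ by \eqref{e:hess-r}. This proves (iii).

By the second inclusion in \eqref{e:limit}, there is no bounded sequence of vectors $\xi_\nu$
orthogonal to $v_\nu$ and $Jv_\nu$ with $\langle\xi_\nu,\n(z_\nu)\rangle\ge1/2$. Consequently, under
the assumptions of (iv) with $\delta$ small, $\Lambda(v)\ge2c_0|v|^2$ for some $c_0>0$ depending on
$L$. After decreasing $\delta$, (iv) follows from \eqref{e:Ls}.
\end{proof}

\subsection{A Hopf lemma for the hull.}

\begin{prop}\label{p:hopf}
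There are no contact points.
\end{prop}

\begin{proof}
Suppose the contrary, and choose a contact point $p\in S=S^j$ with $j$ as large as possible. We
construct a function whose restriction to $Z$ has a local maximum near $p$ but outside $S$, and then
show that no such maximum can exist.

\smallskip
{\it Step 1. A strict maximum at $p$.} Let $\tau$ be as in \eqref{e:contact}. For $A>0$ put
$$
b(a)=2\langle\tau,a-p\rangle-A|a-p|^2,\quad a\in S,\qquad\varphi=U_b .
$$
We have $\langle\tau,z-\pi(z)\rangle=O(|z-p|^2)$ and $|z-p|^2\le2|\pi(z)-p|^2+2r^2$. By
\eqref{e:form} and \eqref{e:contact}, on $Z$ near $p$,
$$
\varphi\le(C_1-A/2)|z-p|^2-f(r)+C_Ar^2,
$$
where $C_1$ does not depend on $A$. Fix $A=2C_1+2$. Then $\varphi(p)=0$, and near $p$
\begin{equation}\label{e:strict}
\varphi(z)\le-|z-p|^2,\qquad z\in Z.
\end{equation}
Note also that $\langle\nabla\varphi,\n\rangle=f'(r)+O(r)\ge0$ near $p$, because $b\circ\pi$ is
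constant along the normals to $S$.

Let $s$ be given by Lemma~\ref{l:s}. Choose a closed ball $B\subset\rl^m$, centred at $p$, of radius
$\varrho<1$, and disjoint from $X^{j-1}$. We take it so small that \eqref{e:strict} and
Lemma~\ref{l:s} hold on $B$, that
\begin{equation}\label{e:ball}
r/2\le s\le2r,\qquad\langle\nabla s,\n\rangle\ge1/2,\qquad\langle\nabla\varphi,\n\rangle\ge0
\quad\text{on } B\setminus S,
\end{equation}
and that $\varphi+\e s$ is strictly plurisubharmonic on $(B\cap M)\setminus X$ for all
$\e\in[0,1]$. The last requirement can be met by \eqref{e:psh} and Lemma~\ref{l:s}(iii).

Put $\e=\varrho/4$. Then
\begin{equation}\label{e:bdry}
\varphi+\e s\le-\varrho^2/2\quad\text{on } Z\cap\partial B.
\end{equation}
Since $Z\setminus X$ is dense in $Z$, there is a point $q\in(Z\cap B)\setminus X$ with
$\varphi(q)>-\varrho^2/4$. Let $C_2=\max_B|\nabla\varphi|$, and let $c_0$ and $\delta$ be the
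constants of Lemma~\ref{l:s}(iv) for $L=C_2/\e+\sup|\nabla s|$. Fix $\mu>0$ with $2C_2^2\mu<c_0$.

\smallskip
{\it Step 2. The barrier.} Choose $\sigma_0>1$ and a smooth nondecreasing function $\gamma$ on
$(1,\infty)$ such that
$$
\gamma(\sigma)=\sigma-1\ \text{ near } 1,\qquad
\gamma(\sigma)=1/\e\ \text{ for }\sigma\ge\sigma_0,\qquad \sigma\gamma\gamma'\le\mu .
$$
The last condition says that $\gamma^2/2$ has slope at most $\mu$ as a function of $\log\sigma$, so
$\gamma$ exists if $\sigma_0$ is large. Let $h$ be the primitive of $1/\gamma$ which equals
$\e\sigma$ for $\sigma\ge\sigma_0$. Then
\begin{equation}\label{e:h}
h'\ge\e,\qquad h(\sigma)\le\e\sigma,\qquad\lim_{\sigma\to1}h(\sigma)=-\infty,\qquad
h''=-\gamma\gamma'(h')^3\ge-\frac{\mu\,(h')^3}{\sigma}.
\end{equation}
Take $t>0$ with $2\sigma_0t<\delta$ and $\sigma_0t<s(q)$. Define
$$
\Psi=\varphi+t\,h(s/t)\quad\text{on } B\cap\{s>t\},
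$$
and put $\Psi=-\infty$ elsewhere in $B$. This function is upper semicontinuous. We have
$\Psi(q)=\varphi(q)+\e s(q)>-\varrho^2/4$, whereas $\Psi\le-\varrho^2/2$ on $Z\cap\partial B$ by
\eqref{e:bdry} and \eqref{e:h}. So $\Psi$ attains its maximum over $Z\cap B$ at an interior point $z$
of $B$ with $s(z)>t$. In particular, $z\notin X^j$.

\smallskip
{\it Step 3. The point $z$ is not in $X$.} Otherwise $z\in S^i$ with $i>j$. The gradient
$\nabla\Psi=\nabla\varphi+h'\nabla s$ at $z$ belongs to $T_z$. Near $z$, off $X$, the matrix
$$
D^2(\Psi-u)=D^2(\varphi-u)+h'D^2s+t^{-1}h''\,\nabla s\otimes\nabla s
$$
is bounded below, by Lemma~\ref{l:s}(i) and because $\varphi-u\in\mathcal E$. By
Lemma~\ref{l:contact}, $z$ is a contact point. This contradicts the choice of $j$.

\smallskip
{\it Step 4. The point $z$ is not outside $X$.} Suppose that $z\notin X$, and let $v\ne0$ be given by
Lemma~\ref{l:rossi}, so that $d\Psi(v)=d\Psi(Jv)=0$ and $\Lv\Psi(v)\le0$. If $s(z)\ge\sigma_0t$, then
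$\Lv\Psi(v)=\Lv(\varphi+\e s)(v)>0$, which is impossible. Hence $s(z)<\sigma_0t$, and so
$r(z)<\delta$.

Put $\lambda=h'(s(z)/t)\ge\e$. The vector
$$
\xi=\lambda^{-1}\nabla\Psi(z)=\lambda^{-1}\nabla\varphi(z)+\nabla s(z)
$$
is orthogonal to $v$ and $Jv$. It satisfies $|\xi|\le L$, and $\langle\xi,\n\rangle\ge1/2$ by
\eqref{e:ball}. Thus $\Lv s(v)\ge c_0|v|^2/r$. Furthermore,
$$
ds(v)^2+ds(Jv)^2=\lambda^{-2}\big(d\varphi(v)^2+d\varphi(Jv)^2\big)\le C_2^2\lambda^{-2}|v|^2 .
$$
Using $\Lv\varphi(v)>0$, \eqref{e:h} and $s\ge r/2$, we obtain
\begin{align*}
\Lv\Psi(v)&=\Lv\varphi(v)+\lambda\Lv s(v)+t^{-1}h''(s/t)\big(ds(v)^2+ds(Jv)^2\big)\\
&\ge\frac{\lambda c_0}{r}|v|^2-\frac{\mu\lambda^3}{s}\cdot\frac{C_2^2}{\lambda^2}|v|^2
\ \ge\ \frac{\lambda}{r}\,(c_0-2C_2^2\mu)\,|v|^2>0 .
\end{align*}
This contradiction proves the proposition.
\end{proof}

\subsection{Proof of the main results.}
We need the following theorem of H.~Samuelsson and E.~F.~Wold \cite{SW} (Theorem~3.5 in the arXiv
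version). Let $Y_0\subset\dots\subset Y_k=Y$ be compact sets in $\cx^n$. Suppose that $Y$ is
polynomially convex, $Y_0$ is finite, and each $Y_j\setminus Y_{j-1}$ is a totally real set, that is,
is locally contained in a totally real submanifold. Then $\mathcal P(Y)=\mathcal C(Y)$.

\begin{proof}[Proof of Theorem~\ref{t:gap}]
Let $\Omega$, $K$ and $Z$ be as above. If $Z$ is not empty, then $u$ attains its maximum over $Z$ at
some point $z$. Since $u$ is strictly plurisubharmonic on $\Omega\setminus X$, Lemma~\ref{l:rossi}
shows that $z\in X$. Then $z$ is a contact point by Lemma~\ref{l:contact}, contrary to
Proposition~\ref{p:hopf}.

Thus $\widehat K\subset X$. The strata of $X$ are totally real by \eqref{e:iso}. The theorem of
Samuelsson and Wold, with $Y_j=\widehat K\cap X^j$, gives
$\mathcal P(\widehat K)=\mathcal C(\widehat K)$. In particular, every continuous function on
$\widehat K$ attains its maximum modulus on $K$. Therefore $\widehat K=K$.
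\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $X'$ be a tame compact neighbourhood of $p$ in $X$. It is isotropic by Lemma~\ref{l:iso}. Let
$\Omega$ be the neighbourhood of $X'$ given by Theorem~\ref{t:gap}. Choose $\e$ so that the ball
$\overline{\B(p,\e)}\subset\cx^n$ lies in $\Omega$ and its intersection with $X$ lies in $X'$. The
hull of any compact subset of this ball stays in the ball, so Theorem~\ref{t:gap} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:maps}]
Let $X$ be the image under $\phi\circ\iota$ of a small closed ball centred at $0$. The image of this
ball under $\iota$ is subanalytic, so $X$ is tame. By Sard's theorem, at a dense set of regular
points of $X$ the tangent space is the image of the differential of $\phi\circ\iota$ at some point.
Hence $X$ is isotropic, and we apply Theorem~\ref{t:main} at $\phi(\iota(0))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:cones}]
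For small $t$ the given complex linear automorphism takes $K$ into an arbitrarily small neighbourhood
of the origin in $X$, where Theorem~\ref{t:main} applies.
\end{proof}

It remains to prove Proposition~\ref{p:adapted}. From now on $X\subset\rl^m$ is any tame compact set,
stratified as in Section~\ref{s:geom}.

\section{Generalities on subanalytic sets and jets}\label{s:general}

\subsection{Whitney's extension theorem.}
We use the following version; see \cite[Ch.~VI, \S2]{St}. Let $E\subset\rl^m$ be bounded, and let
$g:E\to\rl$ and $G:E\to\rl^m$ satisfy
\begin{equation}\label{e:whitney}
|G(z')-G(z)|\le C|z'-z|,\qquad|g(z')-g(z)-\langle G(z),z'-z\rangle|\le C|z'-z|^2
\end{equation}
for all $z,z'\in E$. Then there is a function on $\rl^m$ with Lipschitz gradient, smooth off
$\overline E$, whose value and gradient on $E$ are $g$ and $G$. If $E\subset X$, this function
belongs to $\mathcal E$.

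\subsection{Decomposition of the strata.}
By a theorem of K.~Kurdyka \cite{K}, a bounded subanalytic set is a finite disjoint union of sets in
each of which any two points $z,z'$ can be joined by a curve of length at most $C|z-z'|$. We apply
this to the strata of $X_0$ and take images under $\Phi$. The resulting subsets of $X$ will be called
{\it pieces}. Number them $A_1,\dots,A_l$ so that the pieces of lower strata come first, and put
$$
E_0=\varnothing,\qquad E_i=A_1\cup\dots\cup A_i .
$$
If $A_i\subset S^j$, then $X^{j-1}\subset E_{i-1}\subset E_i\subset X^j$. Along a curve $\gamma$ in
$A_i$ we have $Q_z\gamma'=(Q_z-Q_\gamma)\gamma'$. Integrating and using \eqref{e:angle}, we get
\begin{equation}\label{e:flat}
|Q_z(z'-z)|\le C\,\frac{|z'-z|^2}{d_{j-1}(z)},\qquad z,z'\in A_i\subset S^j .
\end{equation}

\subsection{Logarithmic expansion of finite subsets.}
We recall two forms of resolution of singularities \cite[Thm.~0.1 and Cor.~4.9]{BM}. First, a compact
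subanalytic set is the image of a compact real analytic manifold under a real analytic map. Second,
let $F$ be a real analytic function on a manifold which does not vanish identically on any component.
Then after composition with a suitable proper surjective real analytic map from another manifold, $F$
is locally a monomial in suitable coordinates times a nonvanishing function.

Below, the expression $e\log(1/|e|)$ is understood to be zero for $e=0$.

\begin{lemma}\label{l:log}
For every $N$ there is a constant $C$ such that for any $z_1,\dots,z_N\in X$ there are vectors
$V_i\in T_{z_i}$ with $|V_i|\le C$ and
\begin{equation}\label{e:log}
\Big|V_i-V_j-(z_i-z_j)\log\frac1{|z_i-z_j|}\Big|\le C|z_i-z_j|,\qquad1\le i,j\le N.
\end{equation}
\end{lemma}

\begin{proof}
First let $X=X_0$ be subanalytic. We may assume that $(z_1,\dots,z_N)$ ranges over a fixed product
$\mathcal S$ of $N$ strata. This is a bounded subanalytic submanifold which is open in its closure.
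Write $\overline{\mathcal S}=\theta(Y)$, where $Y$ is a compact real analytic manifold and
$\theta=(\theta_1,\dots,\theta_N)$ is real analytic. On each component of $Y$, apply the second
result above to the product of those coordinate functions of the maps $\theta_i-\theta_j$ that are
not identically zero. A factor of a monomial times a unit is again of that form. So we may assume
that $Y$ is covered by finitely many relatively compact coordinate charts $(w_1,w_2,\dots)$, in each
of which every coordinate $F$ of every $\theta_i-\theta_j$ is either zero or of the form
$F=w^\alpha g$, with $g$, $1/g$ and $dg$ bounded.

In such a chart consider the bounded vector field
$$
\Xi=\sum_\nu w_\nu\log\frac1{|w_\nu|}\,\frac{\partial}{\partial w_\nu}.
$$
Then $\Xi w^\alpha=w^\alpha\log(1/|w^\alpha|)$, and hence $\Xi F=F\log(1/|F|)+O(|F|)$. If $F$ is a
coordinate of $e=\theta_i-\theta_j$, then $0\le|F|\log(|e|/|F|)\le|e|$. Therefore
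$$
\Xi e=e\log\frac1{|e|}+O(|e|).
$$
Choose $y\in Y$ with $\theta(y)=(z_1,\dots,z_N)$ and a chart containing $y$, and put
$V_i=(\Xi\theta_i)(y)$. These vectors are bounded and satisfy \eqref{e:log}. The set
$\theta^{-1}(\mathcal S)$ is open, so $\theta_i$ maps a neighbourhood of $y$ into the stratum of
$z_i$. Thus $V_i\in T_{z_i}$.

In the general case write $z_i=\Phi(x_i)$, take the vectors $V_i$ for the points $x_i\in X_0$, and
replace them by $D\Phi(x_i)V_i$. With $e=x_i-x_j$ we have
$$
D\Phi(x_i)V_i-D\Phi(x_j)V_j=\log\frac1{|e|}\,D\Phi(x_i)e+O(|e|).
$$
Since $D\Phi(x_i)e=z_i-z_j+O(|e|^2)$ and $|e|$ is comparable to $|z_i-z_j|$, this gives
\eqref{e:log}.
\end{proof}

\section{The model function}\label{s:model}

In this section we construct a function which has the required Hessian but is not yet adapted.

Let $z\in\rl^m$. For each $j$ with $d_j(z)<d_{j-1}(z)$ choose a point $q_j=q_j(z)$ of $X^j$ nearest
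to $z$. It does not belong to $X^{j-1}$, and so
\begin{equation}\label{e:nearest}
q_j\in S^j,\qquad|z-q_j|=d_j(z),\qquad z-q_j\perp T_{q_j}.
\end{equation}
For $t>0$ define
$$
Q(z,t)=\begin{cases}Q_{q_j(z)}&\text{if } d_j(z)\le t<d_{j-1}(z),\\
0&\text{if } t<d_k(z)\text{ or } t\ge1.\end{cases}
$$
Thus $Q(z,t)$ is the normal projection of the lowest stratum within distance $t$ of $z$. Put
$$
H(z,\rho)=\int_\rho^1Q(z,t)\,\frac{dt}{t},\qquad0<\rho\le1 .
$$
This is a nonnegative symmetric matrix. For $z\notin X$ it is also defined at $\rho=0$.

\begin{lemma}\label{l:model}
There is a function $u_0\in C^1(\rl^m)$, smooth off $X$, such that
\begin{equation}\label{e:incr}
\nabla u_0(z+e)-\nabla u_0(z)=H(z,|e|)\,e+O(|e|)
\end{equation}
uniformly for $z\in\rl^m$ and $0<|e|\le1$. In particular, $D^2u_0(z)=H(z,0)+O(1)$ off $X$.
\end{lemma}

\begin{proof}
In this proof $t$ runs over the numbers $1,\frac12,\frac14,\dots$. For each $t$ take a smooth
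partition of unity $\{\chi_x\}$ on $\rl^m$ with bounded overlap, indexed by the points $x$ of a
lattice, such that $\chi_x$ is supported in $\B(x,t)$ and its derivatives of order $\nu\le3$ are
$O(t^{-\nu})$. If $\B(x,3t)$ misses $X$, put $g_x=0$. Otherwise take the first piece $A_i$ that
meets $\B(x,3t)$, choose a point $a=a(x)$ in the intersection, and put
$$
g_x(z)=\tfrac12|Q_a(z-a)|^2 .
$$
Let $\psi_t=\sum_x\chi_xg_x$. Then
\begin{equation}\label{e:psi}
|D^\nu\psi_t|\le Ct^{2-\nu},\qquad0\le\nu\le3,
\end{equation}
and $\psi_t$ vanishes at distance greater than $4t$ from $X$. Hence the series
$$
u_0=\log2\cdot\sum_t\psi_t
$$
converges in $C^1$ and is locally finite off $X$.

Fix $z$ and put $\delta_i=\min\{1,\dist(z,E_i)\}$, so that
$1=\delta_0\ge\dots\ge\delta_l=d_k(z)$. Apart from at most $3(l+1)$ exceptional values, each $t$
satisfies either $t\le\delta_l/8$, or $\delta_i\le t\le\delta_{i-1}/8$ for some $i$. In the first
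case $D^2\psi_t(z)=0=Q(z,t)$. We claim that in the second case
\begin{equation}\label{e:good}
D^2\psi_t(z)=Q(z,t)+O(t/\delta_{i-1}).
\end{equation}

Let $A_i\subset S^j$. Then $d_j(z)\le\delta_i\le t<\delta_{i-1}\le d_{j-1}(z)$, so that
$Q(z,t)=Q_{q_j}$. If $|x-z|<t$, then $\B(x,3t)$ meets $A_i$ and misses $E_{i-1}$. Consequently
$$
a(x)\in A_i,\qquad|a(x)-z|\le4t,\qquad d_{j-1}(a(x))\ge\delta_{i-1}/2 .
$$
Let $x,x'$ be two such lattice points, and put $a=a(x)$, $a'=a(x')$. By \eqref{e:angle} and
\eqref{e:flat}, at the point $z$ we have
\begin{align*}
D^2g_x-D^2g_{x'}&=Q_a-Q_{a'}=O(t/\delta_{i-1}),\\
\nabla g_x-\nabla g_{x'}&=(Q_a-Q_{a'})(z-a')+Q_a(a'-a)=O(t^2/\delta_{i-1}).
\end{align*}
Since $g_x=|\nabla g_x|^2/2$, also $g_x-g_{x'}=O(t^3/\delta_{i-1})$ at $z$. Writing
$\psi_t=g_{x'}+\sum_x\chi_x(g_x-g_{x'})$, we get $D^2\psi_t(z)=Q_{a'}+O(t/\delta_{i-1})$. Finally,
$Q_{a'}-Q_{q_j}=O(t/\delta_{i-1})$ by \eqref{e:angle}. This proves \eqref{e:good}.

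For each $i$ the errors in \eqref{e:good} form a geometric series with bounded sum. By \eqref{e:psi},
each exceptional value of $t$ contributes a bounded error. Also, $Q(z,\cdot)$ is a bounded step
function with at most $k+2$ jumps. Hence, for $0<\rho\le1$, the partial sum
$u^\rho=\log2\cdot\sum_{t\ge\rho}\psi_t$ satisfies
$$
D^2u^\rho(z)=\log2\cdot\sum_{t\ge\rho}Q(z,t)+O(1)=H(z,\rho)+O(1).
$$
By \eqref{e:psi} we have $|D^3u^\rho|\le C/\rho$ and $|\nabla(u_0-u^\rho)|\le C\rho$ everywhere.
Taylor's formula for $\nabla u^\rho$ with $\rho=|e|$ now gives \eqref{e:incr}. The last assertion
follows by letting $e\to0$.
\end{proof}

Lemma~\ref{l:log} expands all directions at the rate $\log(1/\rho)$, whereas $\nabla u_0$ expands
them according to $H(z,\rho)$. The difference is the symmetric matrix
$$
\Delta(z,\rho)=\log\frac1\rho\cdot I-H(z,\rho)=\int_\rho^1\big(I-Q(z,t)\big)\frac{dt}{t}.
$$
The next lemma shows that it is bounded in the normal directions.

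\begin{lemma}\label{l:delta}
If $y,z\in X$ and $\rho=|y-z|>0$, then $\|Q_y\Delta(z,\rho)\|=\|\Delta(z,\rho)Q_y\|\le C$.
\end{lemma}

\begin{proof}
Let $\rho\le t<1$. Since $d_k(z)=0$, there is $i$ with $d_i(z)\le t<d_{i-1}(z)$, and then
$I-Q(z,t)=P_{q_i}$. We have
$$
\|Q_yP_{q_i}\|\le Ct/d_{i-1}(z).
$$
This is trivial if $t\ge d_{i-1}(z)/2$. Otherwise it follows from \eqref{e:verdier}, because
$|y-q_i|\le2t$ and $d_{i-1}(q_i)\ge d_{i-1}(z)/2$. Integration against $dt/t$ gives a bounded
contribution for each $i$.
\end{proof}

\section{Correction of the gradient}\label{s:correction}

We now make the gradient tangent to the strata by adding a function from $\mathcal E$. In the next
two lemmas $F$ is a function of the form
\begin{equation}\label{e:F}
F=\kappa u_0+g,\qquad\kappa\in\{0,1\},\quad g\in\mathcal E,
\end{equation}
and $\nu(z)=Q_z\nabla F(z)$, $z\in X$, is the normal part of its gradient. Constants may depend
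on~$F$.

\begin{lemma}\label{l:normal}
Suppose that $\nu=0$ on $X^{j-1}$. Then for all $z,z'\in S^j$,
$$
|\nu(z)|\le Cd_{j-1}(z),\qquad|\nu(z')-\nu(z)|\le C|z'-z| .
$$
\end{lemma}

\begin{proof}
Write $d_i=d_i(z)$. Consider the finite set consisting of $z$, $z'$, and the points $q_i=q_i(z)$ with
$i<j$ and $d_i<d_{i-1}$. Lemma~\ref{l:log} assigns to each point $y$ of this set a vector
$V(y)\in T_y$. Put
$$
G(y)=\nabla F(y)-\kappa V(y).
$$
These vectors are bounded, and $Q_yG(y)=\nu(y)$. In particular, $G(q_i)\in T_{q_i}$. By \eqref{e:log}
and \eqref{e:incr}, for $y\ne z$,
$$
G(y)-G(z)=-\kappa\,\Delta(z,|y-z|)(y-z)+O(|y-z|).
$$
For $y=q_i$ we have $y-z=Q_y(y-z)$ by \eqref{e:nearest}. So Lemma~\ref{l:delta} yields
\begin{equation}\label{e:G}
|G(q_i)-G(z)|\le Cd_i,\qquad|Q_{z'}(G(z')-G(z))|\le C|z'-z| .
\end{equation}

We construct stratified fields $W_{-1},\dots,W_{j-1}$ on $X$, with Lipschitz constants bounded
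independently of $z$ and $z'$, such that
\begin{equation}\label{e:W}
|G(z)-W_i(z)|\le Cd_i .
\end{equation}
Since $d_{-1}=1$, we can take $W_{-1}=0$. Suppose that $W_{i-1}$ has been constructed. If
$d_i\ge d_{i-1}/2$, put $W_i=W_{i-1}$. Otherwise $d_{i-1}(q_i)\ge d_{i-1}/2$. The vector
$$
\tau=G(q_i)-W_{i-1}(q_i)\in T_{q_i}
$$
has length at most $Cd_{i-1}$, by \eqref{e:G} and the properties of $W_{i-1}$. By (L) it is the value
at $q_i$ of a stratified field with bounded Lipschitz constant. Let $W_i$ be the sum of this field
and $W_{i-1}$. Then $W_i(q_i)=G(q_i)$, and
$$
|G(z)-W_i(z)|\le|G(z)-G(q_i)|+|W_i(q_i)-W_i(z)|\le Cd_i ,
$$
as required.

Put $W=W_{j-1}$ and $\widetilde G=G-W$. Then $\nu(z)=Q_z\widetilde G(z)$ and
$\nu(z')=Q_{z'}\widetilde G(z')$. By \eqref{e:W}, $|\widetilde G(z)|\le Cd_{j-1}$, which gives the
first estimate of the lemma. For the second one write
$$
\nu(z')-\nu(z)=Q_{z'}\big(\widetilde G(z')-\widetilde G(z)\big)+(Q_{z'}-Q_z)\,\widetilde G(z).
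$$
The first term is $O(|z'-z|)$ by \eqref{e:G} and the Lipschitz bound for $W$. The second term is
$O(|z'-z|)$ by \eqref{e:angle} and the bound for $\widetilde G(z)$.
\end{proof}

\begin{lemma}\label{l:correct}
Suppose that $\nu=0$ on $X^{j_0}$ for some $j_0\ge-1$. Then there is $w\in\mathcal E$ such that $w$
and $\nabla w$ vanish on $X^{j_0}$ and $F+w$ is adapted.
\end{lemma}

\begin{proof}
We treat the pieces outside $X^{j_0}$ one at a time. Adding an element of $\mathcal E$ preserves the
form \eqref{e:F}. So it suffices to show that if $\nu=0$ on $E_{i-1}$, then there is $w\in\mathcal E$
with
$$
w=0\quad\text{and}\quad\nabla w=-\nu\quad\text{on } E_i .
$$
We check conditions \eqref{e:whitney} for the pair $(0,-\nu)$ on $E_i$. Let $A_i\subset S^j$. Then
$\nu=0$ on $X^{j-1}$, and Lemma~\ref{l:normal} shows that $\nu$ is Lipschitz on $X^j\supset E_i$. It
remains to prove that
$$
|\langle\nu(z),z'-z\rangle|\le C|z'-z|^2,\qquad z,z'\in E_i .
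$$
If $z\in E_{i-1}$, the left side vanishes. If $z'\in E_{i-1}$, then
$|\nu(z)|=|\nu(z)-\nu(z')|\le C|z'-z|$. If both points lie in $A_i$, then by Lemma~\ref{l:normal} and
\eqref{e:flat},
$$
|\langle\nu(z),z'-z\rangle|\le|\nu(z)|\,|Q_z(z'-z)|\le Cd_{j-1}(z)\,\frac{|z'-z|^2}{d_{j-1}(z)} .
$$
Whitney's theorem now provides $w$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:adapted}]
Lemma~\ref{l:correct}, with $F=u_0$ and $j_0=-1$, gives an adapted function $u$ with
$u-u_0\in\mathcal E$. Note that the estimates of Lemma~\ref{l:model} hold for every function in
$u_0+\mathcal E$.

Let $p\in S=S^j$. Near $p$ the function $d_{j-1}$ is bounded away from zero. Hence
\begin{equation}\label{e:HS}
H(a,\rho)=\log\frac1\rho\cdot Q_a+O(1)\quad\text{for } a\in S \text{ near } p.
\end{equation}
For $z\notin X$ near $p$ we have $d_j(z)=r$ and $q_j(z)=\pi(z)$. Since the integrand defining $H$ is
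nonnegative,
\begin{equation}\label{e:Hz}
H(z,0)\ge\log\frac1r\cdot Q_{\pi(z)}-C .
\end{equation}

For $a,a'\in S$ near $p$ we have $Q_a(a'-a)=O(|a'-a|^2)$. By \eqref{e:incr} and \eqref{e:HS}, the
restriction of $\nabla u$ to $S$ is therefore Lipschitz near $p$. Let $\chi$ be a smooth cut-off
function on $S$ which equals $1$ near $p$ and has small compact support. The function
$g=\chi\cdot(b-u|_S)$ has Lipschitz intrinsic gradient $\nabla_Sg$. Since $S$ is a smooth submanifold
and coincides with $X^j$ near $p$, the pair $(g,\nabla_Sg)$, extended by zero to $X^j$, satisfies
\eqref{e:whitney}. Extend it to a function in $\mathcal E$, and apply Lemma~\ref{l:correct} with
$\kappa=0$ and $j_0=j$. We obtain an adapted function $w_b\in\mathcal E$ which equals $g$ on $S$.

Put $U_b=u+w_b$. This function is adapted and equals $b$ on $S$ near $p$. Its gradient is tangent to
$S$, so $\nabla U_b=\nabla_Sb$ on $S$ near $p$. Define $R=U_b-b\circ\pi-f(r)$, which vanishes on $S$
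near $p$. For $z\notin S$ near $p$ let $a=\pi(z)$ and $e=z-a$, so that $Q_ae=e$. By \eqref{e:incr}
and \eqref{e:HS},
$$
\nabla U_b(z)=\nabla_Sb(a)+e\log\frac1r+O(r).
$$
On the other hand,
$$
\nabla(b\circ\pi)(z)=\nabla_Sb(a)+O(r),\qquad\nabla\big(f(r)\big)=e\log\frac1r-\frac e2 .
$$
Thus $\nabla R=O(r)$, and integration along $[a,z]$ gives $R=O(r^2)$. Finally, by
Lemma~\ref{l:model}, \eqref{e:hess-r} and \eqref{e:Hz}, off $X$ we have
$$
D^2R(z)=H(z,0)-\log\frac1r\cdot Q_{\pi(z)}+O(1)\ge-C .
$$
This proves Proposition~\ref{p:adapted}, and completes the proof of Theorems~\ref{t:main}
and~\ref{t:gap}.
\end{proof}

\end{document}
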